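# The universal Hopf algebra: normal forms, coherence, and O(2)-symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the free symmetric monoidal category and the free braided monoidal category on a Hopf algebra. Their morphisms are the reduced words for a single cancellation rule. We prove that the same ordinary categories are also free among symmetric, respectively braided, monoidal ∞-categories. Thus every identity of Hopf algebras holds for homotopy coherent Hopf algebras, with a contractible space of natural homotopies. As an application, the automorphism group of the symmetric theory of Hopf algebras with invertible antipode is O(2), and the antipode is the half-turn.

## 1. Introduction

### 1.1. Previous results

Pirashvili [P] described the PROP of bialgebras by spans of finite sets with ordered fibres; see also Lack [L]. The PROPs of commutative and of cocommutative Hopf algebras are the category of finitely generated free groups and its opposite [P, H2]. For general Hopf algebras, Pirashvili deferred an explicit description to a later paper [P, §5, Remark 1], which to my knowledge has not appeared.

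Habiro introduced the braided analogue ⟨H⟩ in [H1]. He noted in [H2, §3.2] that in both settings every morphism factors into coproducts, a permutation or braid, powers of the antipode, and products. This factorization is not unique. In 2021 Kapranov and Schechtman wrote that a description of the morphisms of these categories "is not so easy to pin down" [KS, §1]. The closest linear results are Takeuchi's free Hopf algebra on a coalgebra [T] and its bases, due to Nichols [N] and Schauenburg [S].

In higher algebra, a bialgebra is a coalgebra in algebras, and it is Hopf if its shear map is invertible; see Johnson-Freyd and Reutter [JR]. This involves infinitely many coherences, and the universal example could have higher homotopy. For commutative and cocommutative bialgebras it does: it is the (2,1)-category of spans of finite sets (see [Bm]). For associative algebras alone it does not; see [ACGMP] for the braided case. I know of no earlier computation for associative, coassociative bialgebras or Hopf algebras.

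### 1.2. Words

Fix either the symmetric or the braided setting. A *tensor* category is accordingly symmetric or braided monoidal, and a tensor ∞-category is $E_\infty$- or $E_2$-monoidal. Let $G_N$ be the symmetric or braid group, with generators $\sigma_j$. Write $\tau$ for the braiding and $X^n$ for $X^{\otimes n}$.

Let $K$ be $\{0\}$, $\mathbb N$ or $\mathbb Z$. A *$K$-Hopf algebra* means, respectively, a bialgebra, a Hopf algebra, or a Hopf algebra with invertible antipode $S$. Let $\mathbf H_K$ be the free ordinary tensor category on a $K$-Hopf algebra.

A *word* $n\to m$ of *length* $N$ is a tuple $w=(r,\beta,a,s)$. Here $\beta\in G_N$, the *labels* $a$ lie in $K^N$, and $r\in\mathbb N^n$ and $s\in\mathbb N^m$ both have sum $N$. It represents the operation
$$[w]=(\mu^{(s_1)}\otimes\cdots\otimes\mu^{(s_m)})\,(S^{a_1}\otimes\cdots\otimes S^{a_N})\,\beta\,(\Delta^{(r_1)}\otimes\cdots\otimes\Delta^{(r_n)}).$$
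The superscript counts tensor factors, so $\mu^{(0)}=\eta$ and $\Delta^{(0)}=\varepsilon$.

The *gap* $j$ lies between positions $j$ and $j+1$ at the output end of $\beta$. It is *cancellable of type $k$* if:

1. these two positions lie in the same block of $s$;
2. $\{a_j,a_{j+1}\}=\{k,k+1\}$;
3. $\sigma_j^{-k}\beta$ is obtained from an element of $G_{N-1}$ by doubling the strand ending at $j$, and the two resulting strands start in the same block of $r$.

Let $B(w)$ be the set of cancellable gaps. The word is *reduced* if $B(w)=\emptyset$.

Put $\Delta_k=\tau^k\Delta$. The standard identity $S\mu=\mu\tau(S\otimes S)$ [M] gives $S^k\mu=\mu\tau^k(S^k\otimes S^k)$. Applying $S^k$ to the antipode axioms therefore yields
$$\mu(S^k\otimes S^{k+1})\Delta_k=\eta\varepsilon=\mu(S^{k+1}\otimes S^k)\Delta_k\qquad(k,k+1\in K).\tag{1}$$
So deleting the two strands at a cancellable gap does not change $[w]$.

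In the symmetric setting a word is a Sweedler expression. Its strands, or *letters*, carry a Sweedler order over each input and a product order over each output. Two letters cancel when they are adjacent in both orders, have labels $k$ and $k+1$, and the orders agree on them if $k$ is even and disagree if $k$ is odd. For example, $S(x_{(1)})x_{(2)}$ and $S(x_{(2)})S^2(x_{(1)})$ cancel, while $S(x_{(2)})x_{(1)}$ is reduced. For $K=\{0\}$, words are Pirashvili's spans.

### 1.3. New results

Let $\mathcal U_K$ be the free tensor ∞-category on a homotopy coherent $K$-Hopf algebra $h$, as defined in §2.

**Theorem A.** *In both settings and for each $K$, the map $w\mapsto[w]$ is a homotopy equivalence*
$$\{\text{reduced words }n\to m\}\longrightarrow \operatorname{Map}_{\mathcal U_K}(h^n,h^m).$$
*Consequently:*

* *(Normal form.) Every morphism of $\mathbf H_K$ is represented by exactly one reduced word.*
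* *(Coherence.) $\mathcal U_K\simeq\mathbf H_K$. For every tensor ∞-category $\mathcal C$, the ∞-category of $K$-Hopf algebras in $\mathcal C$ is $\operatorname{Fun}^\otimes(\mathbf H_K,\mathcal C)$.*

The first statement solves Pirashvili's problem and its braided analogue. It also solves both word problems: rewrite an expression as a word, then cancel in any order. Condition 3 is decidable, because the only candidate in $G_{N-1}$ is obtained by deleting a strand.

The next theorem uses both parts of Theorem A. The picture of the antipode as a rotation by 180° appears, under dualizability hypotheses, in [JR] and the work cited there. We obtain a coherent group action without dualizability.

**Theorem B.** *In the symmetric setting, $\operatorname{Aut}^\otimes(\mathcal U_{\mathbb Z})\simeq O(2)$ as $E_1$-groups. Hence $O(2)$ acts naturally on the ∞-category of Hopf algebras with invertible antipode in every symmetric monoidal ∞-category. The coordinate reflections send $H$ to $H^{\rm op}$ and $H^{\rm cop}$. The half-turn from $I$ to $-I$ is $S:H\to H^{\rm op,cop}$, and the full turn is $S^2$.*

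*For $K=\{0\}$ the automorphism group is $O(1)\times O(1)$, and for $K=\mathbb N$ it is $\mathbb Z/2$.*

**Theorem C.** *Over any field, the symmetric reduced words $n\to m$ with $K=\mathbb Z$ are linearly independent as operations on Hopf algebras with bijective antipode.*

So an equation between two such operations that holds for all these Hopf algebras over one field holds coherently in every symmetric monoidal ∞-category. Theorem D in §8 also computes the universal bialgebra for any pair of one-coloured ∞-operads.

To prove Theorem A, we show that the space of operations is a retract of a space built from the free Hopf algebra on the universal coalgebra. We filter the latter space by word length. Each reduced word adds an isolated point. Every other word adds a cone on a contractible space.

## 2. Universal objects

Let $\mathcal C$ be a tensor ∞-category. By Dunn additivity [HA, 5.1.2.2], $\operatorname{Alg}(\mathcal C)$ is monoidal, and its forgetful functor to $\mathcal C$ is monoidal. We identify the two monoidal directions of $\mathcal C$ by a quarter turn. We orient $\tau$ so that a tensor product of algebras has product $(\mu\otimes\mu)(1\otimes\tau\otimes1)$.

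A *bialgebra* is an object of $\operatorname{coAlg}(\operatorname{Alg}(\mathcal C))$. It is *$K$-Hopf* if its image in the homotopy category is. These objects form a full subcategory $\operatorname{Hopf}_K(\mathcal C)$. The paper [JR] uses the order $\operatorname{Alg}(\operatorname{coAlg}(\mathcal C))$. Theorem A for that order follows by passing to $\mathcal C^{\rm op}$, since $\mathbf H_K$ is self-dual.

The space of bialgebras is an accessible, limit-preserving functor of $\mathcal C$. It is therefore corepresented by a tensor ∞-category $\mathcal U_{\{0\}}$ [HTT, 5.5.2.7]. An antipode exists exactly when the shear map $(1\otimes\mu)(\Delta\otimes1)$ is invertible. Inverting this map in tensor ∞-categories gives $\mathcal U_{\mathbb N}$, and then inverting $S$ gives $\mathcal U_{\mathbb Z}$. Applying the universal property to each $\operatorname{Fun}([j],\mathcal C)$ gives
$$\operatorname{Fun}^\otimes(\mathcal U_K,\mathcal C)\simeq\operatorname{Hopf}_K(\mathcal C).$$
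The universal property also shows that every object of $\mathcal U_K$ is equivalent to a power of $h$, and that its homotopy category is $\mathbf H_K$. So the two consequences in Theorem A follow from its first assertion. Algebras and coalgebras are corepresented in the same way.

We use the following standard facts.

* **(F1)** Presheaves of spaces on a small tensor ∞-category form a tensor ∞-category under Day convolution, which preserves colimits in each variable. The Yoneda embedding is a tensor functor, and tensor functors extend to colimit-preserving tensor functors [HA, §4.8.1].
* **(F2)** In such a presheaf category, algebras form a presentable ∞-category. Their limits and sifted colimits are computed on underlying objects, and the free algebra is $T(X)=\coprod_rX^r$. In any cocomplete monoidal ∞-category, colimits of coalgebras are computed on underlying objects [HA, §§3.1.3, 3.2.2, 3.2.3].
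* **(F3)** A monoidal functor with a right adjoint induces an adjunction on algebras. Dually, one with a left adjoint induces an adjunction on coalgebras [HA, §7.3.2].

Apply (F3) to the forgetful functor from algebras. It shows that for a coalgebra $X$, the algebra $T(X)$ is the free bialgebra on $X$. By the formula for $T$, colimit-preserving tensor functors preserve this free bialgebra.

**Lemma 1 (retraction).** *Let $\mathcal U$ be a small tensor ∞-category with an object $h$. Call tensor functors out of $\mathcal U$ models, and denote a model by its value on $h$. Thus the Yoneda embedding is a model $h$ in $\operatorname{PSh}(\mathcal U)$. Suppose given*

* *a model $A$ in a tensor ∞-category $\mathcal V$, and a morphism $i:c\to A$ of $\mathcal V$;*
* *a tensor functor $\Phi:\mathcal V\to\operatorname{PSh}(\mathcal U)$;*
* *a morphism of models $p:\Phi A\to h$ such that $p\circ\Phi i$ is an equivalence.*

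*Then the following map has a left homotopy inverse:*
$$\operatorname{ev}:\operatorname{Map}_{\mathcal U}(h^n,h^m)\to\operatorname{Map}_{\mathcal V}(c^n,A^m),\qquad f\mapsto f_A\circ i^{\otimes n}.$$

*Proof.* Since $p$ is a monoidal natural transformation, there is a homotopy, coherent in $f$,
$$p^{\otimes m}\circ\Phi(\operatorname{ev}f)\simeq f\circ(p\circ\Phi i)^{\otimes n}.$$
As a function of $f$, the right side is an equivalence of mapping spaces, by the hypothesis and the Yoneda lemma. ∎

As a first use, we recover a known fact (see [ACGMP]).

**Lemma 2.** *The free tensor ∞-category $\mathcal D$ on a coalgebra $c$ is an ordinary category. Each morphism $c^n\to c^N$ is uniquely of the form $\beta(\Delta^{(r_1)}\otimes\cdots\otimes\Delta^{(r_n)})$ with $\beta\in G_N$.*

*Proof.* We prove the dual statement for the universal algebra $h$. The free tensor ∞-category on an object $x$ is $\coprod_NBG_N$; in the braided case this is the asphericity of planar configuration spaces. Let $\mathcal V$ be its presheaf category. Apply Lemma 1 with $A=T(x)$, with $\Phi x=h$, and with $p:T(h)\to h$ the counit. Then $\operatorname{Map}(h^N,h^n)$ is a retract of the set
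$$\operatorname{Map}(x^N,T(x)^n)=\coprod_{r_1+\dots+r_n=N}G_N.$$
Evaluation sends $(\mu^{(r_1)}\otimes\cdots\otimes\mu^{(r_n)})\beta$ to $(r,\beta)$. So it is also surjective, and hence an equivalence. ∎

Each $c_k=(c,\Delta_k,\varepsilon)$ is an iterated opposite of $c$, and so is a coalgebra in $\mathcal D$. It is automatically coherent, because $\mathcal D$ is an ordinary category.

## 3. Three combinatorial lemmas

By Lemma 2, the data $(r,\beta)$ of a word $w$ amount to a morphism $\varphi_w:c^n\to c^N$ of $\mathcal D$. By naturality of the braiding, condition 3 says exactly that
$$\varphi_w=(1^{\otimes(j-1)}\otimes\Delta_k\otimes1^{\otimes(N-j-1)})\,\psi\quad\text{for some }\psi.\tag{2}$$

**Lemma 3.** *Let $J\subseteq B(w)$. Cut the positions $1,\dots,N$ at the gaps outside $J$, obtaining runs of lengths $\ell_1,\dots,\ell_t$. Then all gaps inside the $i$-th run have the same type $k_i$, and there is a unique $\psi:c^n\to c^t$ with*
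$$\varphi_w=(\Delta_{k_1}^{(\ell_1)}\otimes\cdots\otimes\Delta_{k_t}^{(\ell_t)})\,\psi.$$
*A run of length one contributes the identity.*

*Proof.* Suppose the gaps $j$ and $j+1$ are cancellable, of types $k$ and $k'$. They share the label $a_{j+1}$, so $|k-k'|\le1$. Let $\pi(i)$ be the starting position of the strand ending at $i$. Condition 3 gives
$$\pi(j+1)-\pi(j)=(-1)^k,\qquad \pi(j+2)-\pi(j+1)=(-1)^{k'}.$$
Since $\pi(j)\ne\pi(j+2)$, we get $k=k'$.

The morphism $\psi$ is unique because counits give a left inverse to the displayed tensor product. For existence, induct on $|J|$, using only the factorizations (2) and the constancy of types on runs. Let $j$ be the leftmost gap in $J$, and write (2) with factor $\psi'$. Then $\psi'$ is $\varphi_w$ followed by the counit in position $j$. That position borders no other gap of $J$. So $\psi'$ inherits the factorizations (2) at the other gaps, shifted left by one. Apply induction to $\psi'$, and then coassociativity of $\Delta_k$. ∎

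For a finite set $B$, a *$p$-flag* in $B$ is a chain $B\supseteq J_0\supseteq\cdots\supseteq J_p=\emptyset$. The next lemma is in the spirit of Brown's collapsing schemes [Br].

**Lemma 4.** *Let $W$ be a set, each element $w$ of which has a length in $\mathbb N$ and a finite set $B(w)$. Let $Z$ be a simplicial set whose $p$-simplices are the pairs $(w;J_\bullet)$, with $J_\bullet$ a $p$-flag in $B(w)$. Suppose that for every $\theta:[q]\to[p]$:*

$(\ast)$ *if $J_{\theta(q)}=\emptyset$, then $\theta^*(w;J_\bullet)=(w;J_{\theta(\bullet)})$; otherwise $\theta^*(w;J_\bullet)$ has smaller length than $w$.*

*Then the inclusion of the set of vertices $\{w:B(w)=\emptyset\}$ in $Z$ is a weak equivalence.*

*Proof.* The simplices of length at most $N$ form a simplicial subset $Z^{\le N}$. Let $Q_w$ be the nerve of the poset of subsets of $B(w)$ under $\supseteq$. Let $Q'_w$ be the nerve of the subposet of nonempty subsets. Define $Q_w\to Z$ by
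$$(J_0,\dots,J_p)\longmapsto d_{p+1}(w;J_0,\dots,J_p,\emptyset).$$
This map is simplicial: apply $(\ast)$ to the extension of $\theta$ that sends $q+1$ to $p+1$. It sends a chain ending in $\emptyset$ to $(w;J_\bullet)$, and it sends $Q'_w$ to simplices of smaller length.

Hence $Z^{\le N}$ is obtained from $Z^{\le N-1}$ by attaching $Q_w$ along $Q'_w$ for every $w$ of length $N$. If $B(w)=\emptyset$, this adds an isolated point. Otherwise both posets have the initial object $B(w)$, so $Q'_w\to Q_w$ is a trivial cofibration. Induct on $N$ and pass to the union. ∎

For a string $v$ in two letters $x,y$, let $B(v)$ be the set of gaps between unequal adjacent letters. Let $M_p$ be the set of pairs $(v;J_\bullet)$, with $J_\bullet$ a $p$-flag in $B(v)$. It is a monoid under concatenation, where the new gap belongs to no $J_i$.

This monoid is free on its *atoms*: the pairs in which $v$ is nonempty and alternating and $J_0$ consists of all its gaps. The atoms of length one are $x$ and $y$.

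**Lemma 5.** *The $M_p$ form a simplicial monoid satisfying $(\ast)$. Its realization is equivalent, as an $E_1$-monoid, to $\mathbb Z$, with $x\mapsto1$ and $y\mapsto-1$.*

*Proof.* Let $E$ be the nerve of the groupoid with two objects and mutually inverse arrows $x,y$ between them. Let $\bar E$ be $E$ with its two vertices identified. Its nondegenerate simplices of positive dimension are the nonempty alternating strings. Consider the endomorphism monoid of the one-object simplicial category $\mathfrak C(\bar E)$, where $\mathfrak C$ is left adjoint to the coherent nerve.

Dugger and Spivak describe this monoid in [DS, §4, especially Corollary 4.8]. A $p$-simplex is uniquely a *necklace*, that is, a sequence of nondegenerate positive-dimensional simplices joined end to end, together with a flag $T^0\subseteq\cdots\subseteq T^p$. Here $T^0$ is the set of joints, including the ends, and $T^p$ is the set of all vertices. An operator $\theta$ reindexes the flag, passes to the subnecklace with joints $T^{\theta(0)}$ and vertices $T^{\theta(q)}$, and collapses degeneracies. The product is concatenation.

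Taking $J_i$ to be the complement of $T^i$ identifies the $p$-simplices with $M_p$. If $J_{\theta(q)}=\emptyset$, the operator only cuts alternating strings into pieces, and these are nondegenerate. Otherwise it deletes vertices and lowers the length. This proves $(\ast)$.

By Lemma 4, the realization is discrete, with distinct components represented by $x^i$ for $i\ge0$ and $y^i$ for $i>0$. The two atoms of length two in $M_1$ join $xy$ and $yx$ to the empty string. So the monoid of components is $\mathbb Z$. ∎

## 4. The free Hopf algebra on the universal coalgebra

We now carry out a derived version of Takeuchi's construction [T] in $\mathcal V=\operatorname{PSh}(\mathcal D)$.

For an algebra $A$ in $\mathcal V$, the coalgebra $c_k$ makes $\operatorname{Map}(c,A)$ an $E_1$-monoid under convolution,
$$f*_kg=\mu(f\otimes g)\Delta_k.$$
The resulting functor from algebras to $E_1$-monoids is accessible and preserves limits. Let $L_k$ be its left adjoint.

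By adjunction, $L_k$ sends the free monoid on a set $X$ to $T(X\cdot c)$, where $X\cdot c=\coprod_Xc$. Suppose a map of free monoids sends a generator $z$ to $z_1\cdots z_t$. On the summand $z\cdot c$, the induced algebra map is then $\Delta_k^{(t)}:c\to c^t$, landing in the summand indexed by $z_1\cdots z_t$.

Define $F$ as the colimit in $\operatorname{Alg}(\mathcal V)$ of the zigzag
$$\cdots\leftarrow T(c)\xrightarrow{\ 1\ }L_k(\mathbb Z)\xleftarrow{\,-1\,}T(c)\xrightarrow{\ 1\ }L_{k+1}(\mathbb Z)\leftarrow\cdots.$$
It has one copy of $T(c)$ for each $k\in K$. The term $L_k(\mathbb Z)$ joins copies $k$ and $k+1$. The arrows are $L_k$ of the maps $\mathbb N\to\mathbb Z$ that send $1$ to $\pm1$. Let $u_k:c\to F$ be the generator of copy $k$, and let $q:T(c)\to F$ be the map from copy $0$. For $K=\{0\}$ we have $F=T(c)$.

Call $f:c\to A$ *admissible* if there are homotopy classes $(f_k)_{k\in K}$, with $f_0=f$, such that consecutive classes $f_k,f_{k+1}$ are mutually inverse for $*_k$. Such a sequence is unique.

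**Proposition 6.** *Restriction along $u_0$ identifies $\operatorname{Map}_{\rm Alg}(F,A)$ with the union of the admissible components of $\operatorname{Map}(c,A)$. The algebra map corresponding to $f$ restricts to $f_k$ along $u_k$. In particular, $q$ is an epimorphism in the ∞-category of algebras.*

*Proof.* For any $E_1$-monoid $R$, evaluation at $1$ or at $-1$ identifies $\operatorname{Map}_{E_1}(\mathbb Z,R)$ with the invertible components of $R$. This holds because $B\mathbb Z=S^1$. So $\operatorname{Map}_{\rm Alg}(F,A)$ is the limit of a zigzag in which every arrow is an inclusion of components of $\operatorname{Map}(c,A)$.

Over a finite interval of $K$ containing $0$, successive pullbacks give the components on which the sequence $(f_k)$ exists throughout that interval. The full limit is the intersection of these subspaces. ∎

For a word $w:n\to m$, put
$$\langle w\rangle=(\mu^{(s_1)}\otimes\cdots\otimes\mu^{(s_m)})(u_{a_1}\otimes\cdots\otimes u_{a_N})\,\varphi_w:c^n\to F^m.$$

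**Proposition 7.** *The map $w\mapsto\langle w\rangle$ is an equivalence from the set of reduced words $n\to m$ to $\operatorname{Map}(c^n,F^m)$.*

*Proof.* In the zigzag, replace $\mathbb Z$ by $M_p$ and $1,-1$ by $x,y$. Call the colimit $F_p$. By Lemma 5, and since $L_k$ preserves colimits, $F\simeq|F_\bullet|$.

The elements $x,y$ are distinct free generators of $M_p$. Therefore $F_p=T(Y_p\cdot c)$, where $Y_p$ consists of

* the labels $k\in K$, regarded as having length one;
* the pairs $(k,z)$, where $k,k+1\in K$ and $z$ is an atom of $M_p$ of length at least two.

Realizations of algebras are computed on underlying objects. They commute with tensor powers, since they are sifted colimits, and with evaluation of presheaves. So $\operatorname{Map}(c^n,F^m)$ is the realization of
$$Z_\bullet=\operatorname{Map}(c^n,F_\bullet^m).$$
This is a simplicial set, because $F_p^m$ is a coproduct of representable presheaves on an ordinary category. An element of $Z_p$ consists of $m$ lists of elements of $Y_p$, with $t$ entries in total, and a morphism $\psi:c^n\to c^t$ of $\mathcal D$.

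We turn such an element into a word with a flag. Spell out each entry $(k,z)$ by writing $k$ for $x$ and $k+1$ for $y$. This gives the labels $a$, divided into $m$ blocks. Define $\varphi_w$ by following $\psi$ with $\Delta_k^{(\ell)}$ at each entry $(k,z)$ of length $\ell$. Let $J_i$ be the union of the sets $J_i$ of the atoms. By coassociativity and (2), every gap inside an atom is cancellable. Hence $J_\bullet$ is a $p$-flag in $B(w)$.

Conversely, given $(w;J_\bullet)$, Lemma 3 applied to $J_0$ recovers the entries and $\psi$ uniquely. So
$$Z_p=\{(w;J_\bullet): w\text{ a word }n\to m,\ J_\bullet\text{ a }p\text{-flag in }B(w)\}.$$

It remains to check $(\ast)$. An operator $\theta:[p']\to[p]$ replaces each entry $(k,z)$ by the list of atoms of $\theta^*z$, and applies the corresponding iterate of $\Delta_k$ after $\psi$. Suppose $J_{\theta(p')}=\emptyset$. By Lemma 5, the operator only cuts atoms into pieces and reindexes their flags. By coassociativity, $\varphi_w$ is unchanged. If $J_{\theta(p')}\neq\emptyset$, some atom becomes shorter and none becomes longer.

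Thus Lemma 4 applies. The vertex $w$ of $Z$ maps to $\langle w\rangle$, which finishes the proof. ∎

In particular, all tensor powers of $F$ are presheaves of sets. They span an ordinary tensor category, in which we can calculate without higher coherences.

**Proposition 8.** *The algebra $F$ is a $K$-Hopf algebra, $q:T(c)\to F$ is a map of bialgebras, and $S^ku_0=u_k$ for $k\in K$.*

*Proof. The coalgebra structure.* In the algebra $F\otimes F$ we have
$$(u_k\otimes u_k)\Delta_k=(u_k\otimes\eta)*_k(\eta\otimes u_k),$$
$$(u_{k+1}\otimes u_{k+1})\Delta_{k+1}=(\eta\otimes u_{k+1})*_k(u_{k+1}\otimes\eta).$$
Both inclusions $F\to F\otimes F$ are algebra maps, so these two elements are mutually inverse for $*_k$. The constant sequence $\varepsilon:c\to\mathbf 1$ is also admissible. Proposition 6 gives algebra maps $\Delta$ and $\varepsilon$ on $F$ with
$$\Delta u_k=(u_k\otimes u_k)\Delta_k,\qquad\varepsilon u_k=\varepsilon.$$
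The coalgebra axioms hold after restriction along $u_0$, and hence hold by Proposition 6.

The tensor powers of $T(c)$ and of $F$ are $0$-truncated, in $\mathcal V$ and therefore in $\operatorname{Alg}(\mathcal V)$. So the tensor powers of $q$ span an ordinary monoidal subcategory of the arrow category of $\operatorname{Alg}(\mathcal V)$. The ordinary coalgebra structure just constructed on $q$ is thus a coherent map of bialgebras.

*The antipode.* Let $K\ne\{0\}$. Convolution in the opposite algebra $(F,\mu\tau)$ is
$$\mu\tau(f\otimes g)\Delta_k=g*_{k+1}f.$$
Hence $(u_{k+1})_k$ is an admissible sequence there. It defines $S:F\to F$ with
$$Su_k=u_{k+1},\qquad S\mu=\mu\tau(S\otimes S),\qquad S\eta=\eta.$$

Put $\alpha=\mu(S\otimes1)\Delta$ and $\alpha'=\mu(1\otimes S)\Delta$. Both agree with $\eta\varepsilon$ on the unit and on every $u_k$. The bialgebra axiom and naturality of $\tau$ give
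$$\alpha\mu=\mu^{(3)}(\tau\otimes1)(\alpha\otimes S\otimes1)(1\otimes\Delta),$$
$$\alpha'\mu=\mu^{(3)}(1\otimes\tau)(1\otimes S\otimes\alpha')(\Delta\otimes1).$$
So if $\alpha$ and $\alpha'$ agree with $\eta\varepsilon$ on maps $f$ and $g$ into $F$, they also do on $\mu(f\otimes g)$. By Proposition 7, every element of the presheaf $F$ factors through a product of the $u_k$. Therefore $\alpha=\alpha'=\eta\varepsilon$.

If $K=\mathbb Z$, the sequence $(u_{k-1})_k$ similarly defines an algebra map $S':F\to(F,\mu\tau^{-1})$. The composites $SS'$ and $S'S$ are algebra endomorphisms of $F$ that fix $u_0$. So both are the identity. ∎

## 5. Proof of Theorem A

The underlying coalgebra of $h$ defines a tensor functor $\mathcal D\to\mathcal U_K$. Extend it to a colimit-preserving tensor functor
$$\Phi:\mathcal V\to\operatorname{PSh}(\mathcal U_K).$$
The counit of the free bialgebra adjunction is a bialgebra map $g:\Phi T(c)\simeq T(h)\to h$. We factor it through $\Phi q$ in two steps.

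*As an algebra map.* Let $R$ be the right adjoint of $\Phi$. By (F3), $g$ corresponds to an algebra map $T(c)\to Rh$. The adjunction bijection
$$\pi_0\operatorname{Map}(c,Rh)\cong\pi_0\operatorname{Map}(h,h)$$
respects every product $*_k$, and the restriction of our map to $c$ corresponds to $\mathrm{id}_h$. By (1), the sequence $(S^k)_{k\in K}$ shows that this restriction is admissible. Proposition 6 gives the factorization.

*As a bialgebra map.* Form the pushout of bialgebras
$$h'=h\amalg_{\Phi T(c)}\Phi F.$$
By (F2), it is also the pushout of algebras. The functor $\Phi$ is a left adjoint on algebras, so $\Phi q$ is an epimorphism; that is, $\Phi F\amalg_{\Phi T(c)}\Phi F\simeq\Phi F$. Since $g$ factors through $\Phi q$, the map $h\to h'$ is an equivalence of algebras, and hence of bialgebras. We obtain a bialgebra map
$$p:\Phi F\to h'\simeq h\qquad\text{with}\qquad p\circ\Phi u_0\simeq\mathrm{id}_h.$$

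By Proposition 8, $F$ is a model of $\mathcal U_K$. Lemma 1 now shows that
$$\operatorname{ev}:\operatorname{Map}_{\mathcal U_K}(h^n,h^m)\to\operatorname{Map}(c^n,F^m)$$
has a left homotopy inverse. Since $u_0$ is a coalgebra map and $S^ku_0=u_k$, we have $\operatorname{ev}[w]=\langle w\rangle$. By Proposition 7, $\operatorname{ev}$ also has a right homotopy inverse. So $\operatorname{ev}$ is an equivalence, and so is $w\mapsto[w]$ on reduced words. ∎

**Corollary 9.** *In the symmetric setting, $\mathbf H_{\mathbb N}$ is the Dwyer–Kan localization of Pirashvili's PROP $\mathbf H_{\{0\}}$ at the shear map tensored with identities. In particular, restriction from $\mathbf H_{\mathbb N}$ to $\mathbf H_{\{0\}}$ preserves all Ext groups between functors to modules over a ring.*

*Proof.* This class of morphisms is stable under tensoring with objects. By [HA, 4.1.7.4], the localization is symmetric monoidal and universal for inverting it. Since $\mathbf H_{\{0\}}\simeq\mathcal U_{\{0\}}$, the localization is $\mathcal U_{\mathbb N}\simeq\mathbf H_{\mathbb N}$. Restriction along a localization is fully faithful on functors to the derived ∞-category of the ring. ∎

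## 6. Proof of Theorem B

From here on we work in the symmetric setting. First we make composition explicit. The bialgebra axiom, and the fact that $S$ reverses products and coproducts, show that $[w]\circ[v]$ is represented by the following word.

* Its letters are the pairs $(\ell,e)$, where $\ell$ is a letter of $w$, $e$ is a letter of $v$, and the input of $\ell$ is the output of $e$.
* The label of $(\ell,e)$ is $a(\ell)+a(e)$.
* The product order compares $\ell$ first and then $e$. The order on $e$ is reversed when $a(\ell)$ is odd.
* The Sweedler order compares $e$ first and then $\ell$. The order on $\ell$ is reversed when $a(e)$ is odd.

Composition in $\mathbf H_K$ is this operation followed by cancellation.

**Lemma 10.** *Substituting a nonempty reduced word $v:n\to1$ into one input of a reduced word $w$ gives a reduced word.*

*Proof.* Suppose two letters of the result cancel. They belong to the same input. If this is an unchanged input of $w$, they already cancel in $w$, because $v$ is nonempty. Otherwise they have the form $(\ell,e)$ and $(\ell',e')$. Their labels differ by one, so one of $a(\ell)-a(\ell')$ and $a(e)-a(e')$ is odd.

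Suppose $a(\ell)-a(\ell')$ is odd. Adjacency in the product order forces $\ell,\ell'$ to be product-adjacent in $w$. Our two letters lie at the facing ends of two oppositely ordered copies of $v$, so $e=e'$. It follows that $\ell,\ell'$ are also Sweedler-adjacent. Substitution shifts both labels by $a(e)$, and reverses their Sweedler order exactly when $a(e)$ is odd. So $\ell,\ell'$ cancel in $w$, a contradiction.

If $a(e)-a(e')$ is odd, exchange the roles of the two orders. Then $\ell=\ell'$, and $e,e'$ cancel in $v$, again a contradiction. ∎

**Lemma 11.** *In $\mathbf H_K$, the automorphisms of the object $h$ are the $S^k$ with $k,-k\in K$. The only unital associative products on $h$ are $\mu$ and $\mu\tau$. The only counital coassociative coproducts are $\Delta$ and $\tau\Delta$.*

*Proof.* By Lemma 10, reduced length is multiplicative on $\operatorname{End}(h)$. So an automorphism has length one, which gives the first claim.

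The only morphism $\mathbf 1\to h$ is $\eta$. Let $\mu'$ be a unital associative product whose reduced word has $i$ letters from the first input and $j$ from the second. Unitality gives $i,j\ge1$. By Lemma 10, the reduced words for $\mu'(\mu'\otimes1)$ and $\mu'(1\otimes\mu')$ have letter counts
$$(i^2,\ ij,\ j)\qquad\text{and}\qquad(i,\ ij,\ j^2)$$
at their three inputs. By Theorem A these agree, so $i=j=1$. Unitality then forces both labels to be zero. The claim for coproducts follows from the self-duality of $\mathbf H_K$. ∎

By Theorem A, $\operatorname{Aut}^\otimes(\mathcal U_K)$ is the 2-group of tensor autoequivalences of the ordinary category $\mathbf H_K$. The objects $h^n$ are pairwise nonisomorphic, as evaluation on the group $\mathbb Z/2$ in sets shows. An autoequivalence therefore preserves the isomorphism class of $h$. It is thus isomorphic to the strict functor classifying a $K$-Hopf structure on $h$.

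By Lemma 11 there are exactly four bialgebra structures on $h$. They are $h$, $h^{\rm op}$, $h^{\rm cop}$ and $h^{\rm op,cop}$. Monoidal natural isomorphisms between classifying functors are isomorphisms between the structures.

Let $K=\mathbb Z$. All four structures are Hopf, with antipodes $S,S^{-1},S^{-1},S$. Their classifying functors form a group $(\mathbb Z/2)^2$. Our 2-group is therefore given by the crossed module
$$\partial:\operatorname{Aut}(h)=\mathbb Z\longrightarrow(\mathbb Z/2)^2,$$
where $\partial$ is conjugation. Since $S$ reverses both product and coproduct, $\partial(1)=(1,1)$. The list of antipodes shows that $(1,0)$ and $(0,1)$ act on $\mathbb Z$ by negation.

The space $O(2)$ is a 1-type, and its diagonal subgroup meets both components. As an $E_1$-group, it is therefore equivalent to its fundamental groupoid restricted to the diagonal subgroup. The homotopy classes of paths from $I$ to a diagonal matrix form an infinite cyclic group. It is generated by the half-turn, which ends at $-I$. Both coordinate reflections act on it by negation. This is the same crossed module, which proves the assertions for $K=\mathbb Z$.

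In the other two cases $\operatorname{Aut}(h)$ is trivial. For $K=\{0\}$ all four structures occur. For $K=\mathbb N$ only $h$ and $h^{\rm op,cop}$ occur, since an antipode for $h^{\rm op}$ or $h^{\rm cop}$ would be an inverse of $S$. ∎

## 7. Proof of Theorem C

We use the free Hopf algebra with bijective antipode on a matrix coalgebra, as in [S]. The method follows Nichols [N], with a monomial order chosen so that the quadratic relations suffice.

Fix a field and $d\ge2$. Let $\tilde A$ be the free algebra on symbols $u^k_{ij}$, with $k\in\mathbb Z$ and $1\le i,j\le d$. Let $A$ be its quotient by the following relations, where $\{k',k''\}=\{k,k+1\}$:
$$\sum_bu^{k'}_{ib}u^{k''}_{bj}=\delta_{ij}\quad(k\text{ even}),\qquad\qquad\sum_bu^{k'}_{bj}u^{k''}_{ib}=\delta_{ij}\quad(k\text{ odd}).$$
The calculations of Proposition 8 apply in vector spaces. They make $A$ a Hopf algebra with
$$\Delta u^0_{ij}=\sum_bu^0_{ib}\otimes u^0_{bj},\qquad Su^k_{ij}=u^{k+1}_{ij}.$$

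**A degree bound.** Give $u^k_{ij}$ the weight $\delta_{j1}+\delta_{i2}$. Partially order monomials first by length, and then lexicographically by their sequences of weights. The leading monomials of the relations are
$$u^{k'}_{i1}u^{k''}_{1j}\quad(k\text{ even}),\qquad\qquad u^{k'}_{2j}u^{k''}_{i2}\quad(k\text{ odd}).$$
Leading monomials with $k$ of different parity cannot overlap, because $1\ne2$. An overlap therefore involves a single $k$. It is resolved, relative to our order, by an entry of the matrix identity
$$(UV-I)U=U(VU-I).$$
Here $U,V$ are the matrices $u^{k'},u^{k''}$, transposed if $k$ is odd.

By Bergman's diamond lemma [Be], reduction gives unique normal forms. Reduction never raises degree. So an element of $\tilde A^{\otimes m}$ of total degree at most $N$ that vanishes in $A^{\otimes m}$ is a linear combination of monomial multiples of relations, each of total degree at most $N$.

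**Detecting a word.** Take a nonzero linear combination $\sum_v\lambda_vv$ of reduced words. Choose $w=(r,\beta,a,s)$ of maximal length $N$ with $\lambda_w\ne0$. For $d$ large, choose pairwise distinct indices $\nu(i,t)$, where $1\le i\le n$ and $0\le t\le r_i$. Evaluate the combination on
$$X=\bigotimes_{i=1}^n u^0_{\nu(i,0),\,\nu(i,r_i)}.$$

Expanding coproducts gives a lift of each $[v](X)$ to $\tilde A^{\otimes m}$. It is a sum over paths of indices from $\nu(i,0)$ to $\nu(i,r_i)$, one for each input. Let $Y$ be the term of the lift of $[w](X)$ given by the paths $\nu(i,0),\nu(i,1),\dots,\nu(i,r_i)$.

These paths are simple and disjoint. Thus $Y$ determines the input, the output, the label and the two order positions of every letter. So $Y$ occurs once for $w$ and for no other word. Its coefficient in the lifted combination is $\lambda_w$.

Suppose $Y$ occurred in a monomial multiple of a relation of total degree at most $N$. Since $Y$ has degree $N$, it would contain a quadratic term of that relation. Such a term is precisely a cancellable pair of $w$, and $w$ has none. By the degree bound, $\sum_v\lambda_v[v](X)\ne0$. ∎

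## 8. Bialgebras over a pair of ∞-operads

Pirashvili ends [P] by suggesting a generalization to operads. Berman asks which tensor products of symmetric monoidal ∞-categories can be computed by spans [Bm, §5]. Lemma 1 gives such a formula for bialgebras over any two one-coloured ∞-operads.

For such an operad $\mathcal P$, the mapping spaces of its symmetric monoidal envelope are
$$\mathcal P(N,m)=\coprod_{f:\{1,\dots,N\}\to\{1,\dots,m\}}\ \prod_{j}\mathcal P(f^{-1}(j)).$$

**Theorem D.** *Let $\mathcal P,\mathcal Q$ be one-coloured ∞-operads. Let $\mathcal U$ be the free symmetric monoidal ∞-category on a $\mathcal Q$-coalgebra $h$ in $\mathcal P$-algebras. Composing cooperations with operations gives an equivalence*
$$\gamma:\coprod_{N\ge0}\bigl(\mathcal Q(N,n)\times\mathcal P(N,m)\bigr)_{h\Sigma_N}\longrightarrow\operatorname{Map}_{\mathcal U}(h^n,h^m).$$

*Proof.* Let $\mathcal V$ be the presheaves on the opposite of the envelope of $\mathcal Q$, and let $c$ be its universal $\mathcal Q$-coalgebra. Let $A$ be the free $\mathcal P$-algebra on $c$. By the operadic form of (F3), $A$ is the free bialgebra on the coalgebra $c$, and the unit $i:c\to A$ is a coalgebra map.

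The colimit-preserving tensor functor $\Phi$ with $\Phi c=h$ preserves free algebras. The counit therefore gives a bialgebra map $p:\Phi A\to h$ with $p\circ\Phi i\simeq\mathrm{id}$. By Lemma 1, $\operatorname{ev}$ has a left homotopy inverse.

The formula for free algebras [HA, §3.1.3] gives
$$A^m\simeq\coprod_N(\mathcal P(N,m)\cdot c^N)_{h\Sigma_N}.$$
Evaluating at $c^n$ identifies the source of $\gamma$ with $\operatorname{Map}(c^n,A^m)$, by $(\varphi,\psi)\mapsto\psi_A\circ i^{\otimes N}\circ\varphi_c$. Since $i$ is a coalgebra map, this equivalence is $\operatorname{ev}\circ\gamma$. So $\operatorname{ev}$ also has a right homotopy inverse, and $\gamma$ is an equivalence. ∎

For $\mathcal P=\mathcal Q=E_\infty$, this recovers $\operatorname{End}(h)\simeq\coprod_NB\Sigma_N$. The discreteness in Theorem A thus depends on the operads involved.

## References

[ACGMP] G. Angelini-Knoll, D. Chan, T. Gerhardt, M. Merling, M. Péroux, *Topological symmetric and braid homologies*, arXiv:2605.22946.

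[Be] G. Bergman, *The diamond lemma for ring theory*, Adv. Math. 29 (1978).

[Bm] J. Berman, *On the commutative algebra of categories*, arXiv:1606.05606.

[Br] K. Brown, *The geometry of rewriting systems: a proof of the Anick–Groves–Squier theorem*, in Algorithms and Classification in Combinatorial Group Theory, Springer, 1992.

[DS] D. Dugger, D. Spivak, *Rigidification of quasi-categories*, Algebr. Geom. Topol. 11 (2011).

[H1] K. Habiro, *Bottom tangles and universal invariants*, Algebr. Geom. Topol. 6 (2006).

[H2] K. Habiro, *On the category of finitely generated free groups*, arXiv:1609.06599.

[HA] J. Lurie, *Higher Algebra*, 2017.

[HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.

[JR] T. Johnson-Freyd, D. Reutter, *How to build a Hopf algebra*, arXiv:2508.16787.

[KS] M. Kapranov, V. Schechtman, *PROBs and perverse sheaves I. Symmetric products*, arXiv:2102.13321.

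[L] S. Lack, *Composing PROPs*, Theory Appl. Categ. 13 (2004).

[M] S. Majid, *Algebras and Hopf algebras in braided categories*, arXiv:q-alg/9509023.

[N] W. Nichols, *Quotients of Hopf algebras*, Comm. Algebra 6 (1978).

[P] T. Pirashvili, *On the PROP corresponding to bialgebras*, Cah. Topol. Géom. Différ. Catég. 43 (2002), 221–239.

[S] P. Schauenburg, *Faithful flatness over Hopf subalgebras: counterexamples*, in Interactions between Ring Theory and Representations of Algebras, Dekker, 2000.

[T] M. Takeuchi, *Free Hopf algebras generated by coalgebras*, J. Math. Soc. Japan 23 (1971).
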